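\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Reflection positivity and Hankel operators---\\
a direct construction of the reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adamo, Neeb and Schober proved that a regular multiplicity free Hankel positive
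representation of $(\Z,\N,-\id_\Z)$ or $(\R,\R_+,-\id_\R)$ is reflection positive
for a suitable equivalent scalar product. We give a short Hilbert space proof.
If $V$ is the shift and the Hankel operator $H$ is scaled to have norm less than
one, then the reflection can be written down on the translates of $\ker(V^*-H)$,
and one inequality shows that these span a dense subspace. The argument works for
every multiplicity, and the new scalar product is a constant multiple of the old
one. The explicit operator symbol on which the original proof rests is not needed,
but we also give a short proof of that formula.\\
Keywords: reflection positivity, Hankel operator, unitary symbol, Carleson measure.\\
MSC 2020: Primary 47B35; Secondary 47A20, 47D03.
\end{abstract}

\tableofcontents

\section*{Introduction}

Reflection positivity is the condition that allows one to pass from euclidean to
relativistic quantum fields; see \cite{NO18} for its role in representation theory.
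This note concerns the link between reflection positivity and Hankel operators
found by Adamo, Neeb and Schober in \cite{ANS22}.

We begin with their terminology. Let $(G,S)$ be $(\Z,\N)$ or $(\R,\R_+)$.
Suppose that $U$ is a strongly continuous unitary representation of $G$ on a
Hilbert space $\cE$, and that the closed subspace $\cE_+$ is invariant under
$U_s$ for $s\in S$. Then $(\cE,\cE_+,U)$ is a \emph{representation of the pair}
$(G,S)$. It is \emph{regular} if
\[
 \bigcap_{t\in G}U_t\cE_+=\{0\}
 \quad\text{and}\quad
 \overline{\bigcup_{t\in G}U_t\cE_+}=\cE .
\]
In terms of the isometries $V_s:=U_s|_{\cE_+}$, a \emph{Hankel operator} is an
$H\in B(\cE_+)$ with
\[
 HV_s=V_s^*H\quad\text{for}\quad s\in S .
\]
There are two ways to add positivity to these data:
\begin{itemize}
\item[(H)] $(\cE,\cE_+,U,H)$ is \emph{Hankel positive} if $H$ is a positive
Hankel operator.
\item[(R)] $(\cE,\cE_+,\theta,U)$ is \emph{reflection positive} if $\theta$ is a
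unitary involution of $\cE$ with $\theta U_t\theta=U_{-t}$ for $t\in G$ and
$\la\xi,\theta\xi\ra\geq0$ for $\xi\in\cE_+$.
\end{itemize}
In both cases one speaks of a representation of $(G,S,-\id_G)$.
Compressing $\theta$ to $\cE_+$ leads from (R) to (H). The main result of
\cite{ANS22}, Theorems~4.5 and~4.8 there, is a converse. For regular multiplicity
free representations, every positive Hankel operator is such a compression once
the scalar product is replaced by an equivalent invariant one. We prove this as
Theorem~\ref{thm:main}, without the assumption on the multiplicity.

The original proof starts from the Lax--Phillips model and represents $H$ by a
Carleson measure. Widom's Theorem bounds the imaginary part of an associated Pick
function. A logarithmic estimate of the real part and a contour integration then
produce a symbol of $H$. Finally, an outer function provides the new scalar
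product, and the result is transferred to the disc. Schober later extended the
construction of the symbol to vector-valued Hardy spaces, again by estimating
both parts of the Pick function (\cite{Sc24}). In his thesis he showed that a
positive Hankel operator on the scalar space $H^2(\bC_+)$ with $\|H\|\leq1$
requires no change of the scalar product (\cite[Thm.~5.3.5]{Sc23}; see also
\cite{ANS24}). That proof builds on his classification of the maximal reflection
positive structures on $(L^2(\R),H^2(\bC_+))$.

Our proof uses no functional model, no Carleson measure and no function theory.
Let $G=\Z$, write $U=U_1$ and $V=V_1$, and scale $H$ so that $\|H\|<1$. If $H$ is
the compression of $\theta$, then every $\xi\in\cE_+$ fixed by the second
reflection $U\theta$ satisfies $V^*\xi=H\xi$. We turn this around and
\emph{define} $\theta$ by
\[
 \theta U^n\xi:=U^{-n-1}\xi\quad\text{for}\quad n\in\Z,\ \xi\in\ker(V^*-H).
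\]
The Hankel relation shows at once that this map is isometric and has the right
compression. What remains is the density of its domain (Lemma~\ref{lem:cyclic}).
The case $G=\R$ follows by a Cayley transform.

The existence of unitary symbols is classical, and our contribution is the short
argument. Nehari \cite{Ne57} proved that bounded Hankel operators have bounded
symbols, and Adamyan, Arov and Krein \cite{AAK68} that those of norm less than one
have unimodular symbols; see \cite{AAK71} for block matrices.
Theorem~\ref{thm:disc} is a selfadjoint version of this fact. The choice of
$\ker(V^*-H)$ is suggested by their method: $V^*\xi=H\xi$ is the fixed point
equation for a one-step extension of the Hankel matrix, with its first row
omitted. The iteration in Lemma~\ref{lem:cyclic} is of the kind used by Hitt
\cite{Hi88} for nearly invariant subspaces. None of these results is used below.

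\medskip
\noindent\textbf{Structure of this paper:}
Section~\ref{sec:1} constructs the reflection for a single unitary operator.
Section~\ref{sec:2} carries it over to one-parameter groups and completes the
proof of the main theorem. The remaining part is a supplement.
Section~\ref{sec:3} proves the symbol formula \cite[Thm.~4.1]{ANS22}, which is of
interest in its own right, and Appendix~\ref{app:a} recalls why the measure in
that formula exists.

\medskip
\noindent\textbf{Notation:}
\begin{itemize}
\item Hilbert spaces are complex, and scalar products are linear in the second
argument.
\item $P_+\colon\cE\to\cE_+$ is the orthogonal projection, so that $P_+^*$ is the
inclusion.
\item $\R_+=(0,\infty)$. The upper half plane, the unit disc and the unit circle
are denoted $\bC_+$, $\bD$ and $\bT$.
\end{itemize}

\section{Reflections for a unitary operator}
\label{sec:1}

In this section $U$ is a unitary operator whose powers define a regular
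representation $(\cE,\cE_+,U)$ of $(\Z,\N)$. We put $V:=U|_{\cE_+}$ and fix
$H\in B(\cE_+)$ with
\[
 H=H^*,\qquad HV=V^*H,\qquad \|H\|<1 .
\]
The construction is based on the subspace
\[
 \cN:=\{\xi\in\cE_+\colon V^*\xi=H\xi\}.
\]
As $H$ is selfadjoint, we have
\begin{equation}\label{eq:key}
 \la\xi,Vf\ra=\la\xi,Hf\ra\quad\text{for}\quad\xi\in\cN,\ f\in\cE_+ .
\end{equation}

\begin{lem}[Cyclicity Lemma]\label{lem:cyclic}
The subspace $\cM:=\Span\{V^n\xi\colon n\geq0,\ \xi\in\cN\}$ is dense in $\cE_+$.
\end{lem}

\begin{proof}
The operator $(V^*-H)V=\1-HV$ is invertible because $\|H\|<1$. Hence every
$f\in\cE_+$ can be written as
\[
 f=\xi+Vf_1\quad\text{with}\quad f_1:=(\1-HV)^{-1}(V^*-H)f
 \quad\text{and}\quad\xi\in\cN .
\]
Then $Hf=V^*(\xi+Hf_1)$, so that
\[
 \|f\|^2-\|Hf\|^2\ \geq\ \|\xi+Vf_1\|^2-\|\xi+Hf_1\|^2
 \ =\ \|f_1\|^2-\|Hf_1\|^2 ,
\]
where the mixed terms cancel by \eqref{eq:key}. Decomposing $f_1$ in the same way,
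and so on, we obtain vectors $f_n\in\cE_+$ with
\[
 f-V^nf_n\in\cM\quad\text{and}\quad
 (1-\|H\|^2)\|f_n\|^2\leq\|f_n\|^2-\|Hf_n\|^2\leq\|f\|^2 .
\]
The vectors $V^nf_n$ are therefore bounded. They lie in the closed subspaces
$U^n\cE_+$, which decrease to $\{0\}$ by regularity. So the projections onto these
subspaces tend strongly to $0$, and $V^nf_n\to0$ weakly. If $f\perp\cM$, it
follows that $\|f\|^2=\la f,V^nf_n\ra\to0$, and thus $f=0$.
\end{proof}

\begin{thm}[Existence of the reflection]\label{thm:disc}
There is a unitary involution $\theta$ of $\cE$ with
\[
 \theta U\theta=U^*\quad\text{and}\quad P_+\theta P_+^*=H .
\]
\end{thm}

\begin{proof}
For $\xi,\eta\in\cN$ and $n\geq1$, equation \eqref{eq:key}, the Hankel relation
and $H\eta=V^*\eta$ give
\[
 \la\xi,V^n\eta\ra=\la\xi,HV^{n-1}\eta\ra=\la V^{n-1}\xi,H\eta\ra
 =\la V^n\xi,\eta\ra .
\]
So $\la\xi,U^n\eta\ra$ is an even function of $n\in\Z$, which means that
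\[
 \la U^{-m-1}\xi,U^{-n-1}\eta\ra=\la U^m\xi,U^n\eta\ra
 \quad\text{for}\quad m,n\in\Z .
\]
By Lemma~\ref{lem:cyclic} and regularity, the subspaces $U^n\cN$, $n\in\Z$, span a
dense subspace of $\cE$. Hence there is a linear isometry $\theta$ of $\cE$ with
\begin{equation}\label{eq:theta}
 \theta U^n\xi=U^{-n-1}\xi\quad\text{for}\quad n\in\Z,\ \xi\in\cN .
\end{equation}
The relations $\theta^2=\1$ and $\theta U=U^{-1}\theta$ can be read off from
\eqref{eq:theta}. For $n\geq0$ and $\xi\in\cN$, we finally have
\[
 P_+\theta V^n\xi=P_+U^{-n-1}\xi=(V^*)^{n+1}\xi=(V^*)^nH\xi=HV^n\xi ,
\]
so that $P_+\theta P_+^*=H$ by Lemma~\ref{lem:cyclic}.
\end{proof}

\begin{rem}
The reflection is explicit. From $V^*-H=V^*(\1-VH)$ we get
$\cN=(\1-VH)^{-1}\ker V^*$. If $U$ is multiplication by $z$ on $L^2(\bT)$ and
$\cE_+=H^2(\bD)$, then $\cN=\bC F$, and \eqref{eq:theta} takes the form
\[
 (\theta f)(z)=\overline z\,\frac{F(z)}{F(\overline z)}\,f(\overline z),
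 \quad\text{where}\quad F:=\sum_{n=0}^\infty(VH)^n1 .
\]
Lemma~\ref{lem:cyclic} says in this case that $F$ is outer. Reflections given by
such quotients of outer functions also occur in \cite{Sc23,ANS24}, where the outer
function is built from a measure.
\end{rem}

\section{Reflection positivity of Hankel positive representations}
\label{sec:2}

We now transfer Theorem~\ref{thm:disc} to the real line and then deduce the main
theorem for both groups.

\begin{prop}\label{prop:line}
Let $(\cE,\cE_+,U)$ be a regular representation of $(\R,\R_+)$ and $H$ a
selfadjoint Hankel operator with $\|H\|<1$. Then there is a unitary involution
$\theta$ of $\cE$ with $P_+\theta P_+^*=H$ and $\theta U_t\theta=U_{-t}$ for
$t\in\R$.
\end{prop}

\begin{proof}
By Stone's Theorem, $U_t=e^{itA}$ with $A$ selfadjoint. The Cayley transform of
$A$ is the unitary operator
\begin{equation}\label{eq:cayley}
 W:=(A-i)(A+i)^{-1}=\1-2\int_0^\infty e^{-t}U_t\,dt .
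\end{equation}
The integral shows that $W\cE_+\subseteq\cE_+$ and, as $e^{-t}$ is real, that
$V:=W|_{\cE_+}$ satisfies $HV=V^*H$. Every $U_t$ is a bounded Borel function of
$W$, so it preserves each closed subspace that is invariant under $W$ and $W^*$.
This applies to $\bigcap_{n\in\Z}W^n\cE_+$, which is contained in $\cE_+$, and to
$\overline{\bigcup_{n\in\Z}W^n\cE_+}$, which contains $\cE_+$. By the regularity
of $U$, these subspaces are $\{0\}$ and $\cE$. Thus $(\cE,\cE_+,W)$ is regular.

Theorem~\ref{thm:disc} now provides a unitary involution $\theta$ with
$P_+\theta P_+^*=H$ and $\theta W\theta=W^*$. The two sides of the last equation
are the Cayley transforms of $\theta A\theta$ and $-A$. Therefore
$\theta A\theta=-A$, and hence $\theta U_t\theta=U_{-t}$.
\end{proof}

The following theorem contains \cite[Thms.~4.5 and 4.8]{ANS22}.

\begin{thm}[Main Theorem]\label{thm:main}
Let $(G,S)$ be $(\Z,\N)$ or $(\R,\R_+)$, and let $(\cE,\cE_+,U,H)$ be a regular
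Hankel positive representation of $(G,S,-\id_G)$, of any multiplicity. One can
find a unitary involution $\theta$ of $\cE$ and an operator $g\in\GL(\cE)$ that
commutes with $U$ and maps $\cE_+$ onto itself, such that the following hold for
$\la\xi,\eta\ra_g:=\la g\xi,g\eta\ra$:
\begin{itemize}
\item[\rm(a)] $\theta U_t\theta=U_{-t}$ for $t\in G$.
\item[\rm(b)] $\theta$ is also unitary with respect to $\la\cdot,\cdot\ra_g$.
\item[\rm(c)] $(\cE,\cE_+,\theta,U)$ is reflection positive with respect to
$\la\cdot,\cdot\ra_g$.
\item[\rm(d)] $\la\xi,H\eta\ra=\la\xi,\theta\eta\ra_g$ for $\xi,\eta\in\cE_+$.
\end{itemize}
In fact, one may take $g=\sqrt c\,\1$ for any $c>\|H\|$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:disc}, resp., Proposition~\ref{prop:line} to $c^{-1}H$.
This yields a unitary involution $\theta$ with (a) and $H=c\,P_+\theta P_+^*$.
For $g=\sqrt c\,\1$ we have $\la\cdot,\cdot\ra_g=c\,\la\cdot,\cdot\ra$. So (b) and
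(d) hold, and $U$ remains unitary. Now (c) follows from (a), (b), (d) and
$H\geq0$.
\end{proof}

\begin{rem}
For $g=\sqrt c\,\1$, condition (d) forces $c\geq\|H\|$. The endpoint $c=\|H\|>0$
plays no role in the theorems of \cite{ANS22}, and our argument does not cover it.
In the multiplicity free case it is attained, by \cite[Thm.~5.3.5]{Sc23}.
\end{rem}

\section{The symbol defined by the Carleson measure}
\label{sec:3}

In this section we prove the representation theorem \cite[Thm.~4.1]{ANS22} without
Widom's Theorem and without the Pick function. Here $\cE=L^2(\R)$,
$\cE_+=H^2(\bC_+)$, $(U_tf)(p)=e^{itp}f(p)$ and $(Rf)(p):=f(-p)$.
The \emph{Carleson measure} of a positive Hankel operator $H$ is the positive
Borel measure $\mu$ on $\R_+$ with
\begin{equation}\label{eq:carleson}
 \la f_1,Hf_2\ra=\int_{\R_+}\overline{f_1(i\lambda)}f_2(i\lambda)\,d\mu(\lambda)
 \quad\text{for}\quad f_1,f_2\in H^2(\bC_+)
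\end{equation}
(see Appendix~\ref{app:a}). We use this identity only for the functions
\[
 k_a(z):=\frac1{a-iz},\quad a>0,\quad\text{which satisfy}\quad
 \|k_a\|^2=\frac\pi a,\quad k_a(i\lambda)=\frac1{a+\lambda}.
\]
By Cauchy's formula, $\la k_a,f\ra=2\pi f(ia)$ for $f\in H^2(\bC_+)$, so the $k_a$
span a dense subspace. The choice $f_1=f_2=k_1$ shows that $\mu$ is
$\sigma$-finite.

The bound $2\|H\|$ in the next theorem already appears in \cite{Sc24}. The
simplification is that this bound justifies Fubini's Theorem, after which only one
residue of a rational function has to be computed.

\begin{thm}[The symbol formula]\label{thm:symbol}
If $\mu$ is the Carleson measure of the positive Hankel operator $H$ on
$H^2(\bC_+)$, then
\[
 h(p):=\frac i\pi\int_{\R_+}\frac{p}{\lambda^2+p^2}\,d\mu(\lambda)
\]
satisfies $\|h\|_\infty\leq2\|H\|$ and $P_+hRP_+^*=H$.
\end{thm}

\begin{proof}
For $a=|p|>0$, the inequality $(a+\lambda)^2\leq2(a^2+\lambda^2)$ gives
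\[
 |h(p)|=\frac1\pi\int_{\R_+}\frac{a\,d\mu(\lambda)}{\lambda^2+a^2}
 \leq\frac{2a}\pi\int_{\R_+}\frac{d\mu(\lambda)}{(a+\lambda)^2}
 =\frac{2a}\pi\la k_a,Hk_a\ra\leq2\|H\| .
\]
For $a,b,\lambda>0$ we have
\[
 \frac i\pi\int_\R\frac{p}{\lambda^2+p^2}\cdot\frac{dp}{(a+ip)(b+ip)}
 =\frac1{(a+\lambda)(b+\lambda)},
\]
because the integrand is $O(|p|^{-3})$ and its only pole in the lower half plane
is $-i\lambda$. We integrate this identity with respect to $\mu$. On the left, the
double integral of the absolute value is $\int_\R|h\,k_ak_b|\,dp<\infty$, so
Fubini's Theorem applies and yields $\la k_a,hRk_b\ra$. On the right we obtain
$\la k_a,Hk_b\ra$ by \eqref{eq:carleson}. As the $k_a$ span a dense subspace,
$P_+hRP_+^*=H$.
\end{proof}

\appendix

\section{Existence of the Carleson measure}
\label{app:a}

The measure $\mu$ is needed only to state Theorem~\ref{thm:symbol}. For
completeness, this appendix gives the classical argument for its existence
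(cf.\ \cite{Wi66}). It uses Hamburger's Theorem (\cite[Thm.~6.2.2]{BCR84}): if the
matrix $(a_{m+n})_{m,n\geq0}$ is positive semidefinite, then there is a positive
Borel measure $\nu$ on $\R$ with $a_n=\int_\R x^n\,d\nu(x)$ for all $n\geq0$.

\begin{lem}
For every positive Hankel operator $H$ on $H^2(\bC_+)$, exactly one positive Borel
measure $\mu$ on $\R_+$ satisfies \eqref{eq:carleson}.
\end{lem}

\begin{proof}
Let $w(z):=\frac{z-i}{z+i}$, and let $e_n:=\pi^{-1/2}w^nk_1$, $n\geq0$, be the
standard orthonormal basis of $H^2(\bC_+)$. By \eqref{eq:cayley}, the operator $V$
of multiplication by $w$ satisfies $HV=V^*H$. So $a_n:=\la e_0,He_n\ra$ satisfies
$a_{m+n}=\la e_m,He_n\ra$, and Hamburger's Theorem provides a measure $\nu$ with
these moments. Bessel's inequality gives $a_{2n}\to0$, so that $\nu$ is
concentrated on $(-1,1)$.

The map $\lambda\mapsto w(i\lambda)$ is a homeomorphism from $\R_+$ onto $(-1,1)$.
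Define $\mu$ by requiring that it carries $|e_0(i\lambda)|^2\,d\mu(\lambda)$ to
$\nu$. Then \eqref{eq:carleson} holds on the span of the $e_n$. In particular,
$f\mapsto f(i\,\cdot)$ is a bounded map from this span to $L^2(\mu)$. Convergence
in $H^2(\bC_+)$ implies pointwise convergence, so the continuous extension of this
map is given by the same formula. This proves \eqref{eq:carleson} in general.
Conversely, \eqref{eq:carleson} prescribes all moments of the image of
$|e_0(i\lambda)|^2\,d\mu(\lambda)$ on $(-1,1)$. By Weierstrass' Approximation
Theorem, they determine this image and hence $\mu$.
\end{proof}

\end{document}
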